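\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathscr P}
\newcommand{\dM}{\mathcal M}
\newcommand{\dD}{\mathcal D}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\bf On the Hodge version of the global Torelli theorem\\ for irreducible symplectic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Hodge version of the global Torelli theorem for irreducible symplectic orbifolds, due to Menet and Rie\ss. We assume neither the global Torelli theorem for the moduli space nor the deformation equivalence of bimeromorphic models. The first is replaced by a linear retraction of the period domain onto a twistor line, and the second by the inequality of arithmetic and geometric means.
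\end{abstract}

\section{Introduction}
A Torelli theorem recovers a variety from the Hodge structure on its cohomology. For compact hyperk\"ahler manifolds, such a theorem was proved by Verbitsky \cite{Ver}. Markman \cite[Theorem 1.3]{Mar} combined it with results of Huybrechts to obtain the Hodge-theoretic statement used in most applications. Both results have been extended to orbifolds, by Menet \cite{Men} and by Menet and Rie\ss\ \cite{MR} respectively.

By an \emph{orbifold} we mean a connected complex space with only finite quotient singularities. A compact K\"ahler orbifold $X$ is \emph{irreducible symplectic} if $\Sing X$ has codimension at least $4$, the smooth locus $X_{reg}$ is simply connected, and $H^0(X_{reg},\Omega^2)$ is spanned by a non-degenerate form. Our purpose is to give a simpler proof of the following result.

\begin{thm}[{\cite[Theorem 1.1]{MR}}]\label{main}
For any two irreducible symplectic orbifolds $X$ and $X'$, the following hold.
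\begin{itemize}
\item[(i)] There is a bimeromorphic map $X\dashrightarrow X'$ if and only if some parallel transport operator $H^2(X,\Z)\to H^2(X',\Z)$ is a Hodge isometry.
\item[(ii)] Such a parallel transport Hodge isometry $f$ equals $h_*$ for an isomorphism $h:X\to X'$ if and only if $f(\omega)$ is a K\"ahler class for some K\"ahler class $\omega$ on $X$.
\end{itemize}
\end{thm}

No assumption is made on projectivity or on $b_2$.

The proof in \cite{MR} rests on two theorems. The first is the global Torelli theorem \cite[Theorem 1.1]{Men}. Following \cite{Huy12}, it is obtained by constructing a Hausdorff reduction of the moduli space and showing that this covers the simply connected period domain. The second is an orbifold version of Huybrechts' theorem on bimeromorphic manifolds \cite[Theorem 2.5]{Huy03}. There one resolves a bimeromorphic map between two families and studies rational curves in the exceptional divisors. For manifolds, Looijenga \cite{Loo} has found a short proof of the first theorem. It takes place on a separated Teichm\"uller space, constructed with the help of relative Douady spaces, and the second theorem is quoted from \cite{Huy03}. The approach of Bakker and Lehn \cite{BL} allows more general singularities, but requires $b_2\geq5$.

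We replace these two theorems by two elementary arguments.
\begin{itemize}
\item A bimeromorphic map between Ricci-flat orbifolds of equal volume preserves the volume forms. The inequality of arithmetic and geometric means then shows, in a single line, that the divisors arising in a limit of isomorphisms vanish and that the map is an isometry (Proposition \ref{rigid}). This one statement serves for both parts of Theorem \ref{main} and for the separation of very general points.
\item Shrinking the orthogonal complement of a positive three-space retracts the period domain onto a twistor line, and sends twistor lines to twistor lines. Hence the property of lifting this retraction spreads through the moduli space along twistor families. Injectivity at very general periods follows directly (Proposition \ref{inj}).
\end{itemize}
Thus the argument involves no Hausdorff reduction, covering criterion, bimeromorphic map of families or rational curve. It uses no result of \cite{MR}. Apart from general complex geometry, its inputs are the local Torelli theorem with the Fujiki relation, the Ricci-flat metrics with their twistor families, and the description of the K\"ahler cone in Picard rank zero. All of them are already prerequisites of \cite[Theorem 1.1]{Men}.

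Several ingredients are borrowed. Limits of graphs go back to Burns and Rapoport \cite{BR}; see \cite[Theorem 4.3]{Huy99} and \cite[Proposition 3.22]{Men}. Lemma \ref{bim} is standard (compare \cite[Lemma 2.6]{Huy99}). The auxiliary orbifold $Y$ of Section \ref{proof} is Huybrechts' construction \cite[Proposition 5.1]{Huy99}, and the chain of three twistor lines in Section \ref{retr} is the classical one of \cite[Proposition 3.7]{Huy12}. For manifolds, the case $D=0$ of Proposition \ref{rigid} is due to Fujiki \cite{Fuj81}. The comparison of a trace with a determinant is a known way to prove inequalities between intersection numbers \cite[Section 5]{Dem} and the uniqueness of Ricci-flat metrics (see for instance \cite[Section 7]{CL}). The extension of an isometry by completion occurs in \cite[Proposition 2.3]{Loo}. To our knowledge, what is new is the use of this comparison to eliminate the divisors, and the lifting of the retraction.

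Section \ref{reminders} states the results that we quote. Section \ref{bimero} treats bimeromorphic maps and non-separated points. In Section \ref{Torelli} we lift the retraction and prove Theorem \ref{main}.

\section{Reminder on irreducible symplectic orbifolds}\label{reminders}
Throughout, $X$, $X'$ and $Y$ are irreducible symplectic orbifolds of dimension $m=2n$. The symplectic forms of $X$ and $X'$ are written $\sigma$ and $\sigma'$.

\subsection{Orbifolds}\label{orb}
Forms and metrics are understood to be smooth in the local charts $V\to V/G$. The de Rham theorem and Poincar\'e duality hold with real coefficients \cite{Sat}. In particular, removing a closed analytic subset of codimension at least $2$ does not change $H^2(X,\R)$. The cohomology has a Hodge decomposition, and the K\"ahler classes form an open cone in $H^{1,1}(X,\R)$.

If $\pi:\widetilde X\to X$ is a resolution, then $\pi^*\sigma$ extends to a holomorphic form on $\widetilde X$, which represents the pull-back of the class of $\sigma$ \cite[Section 1]{Ste}. The singularities of $X$ are terminal \cite[Corollary 1]{Nam}. This means that the components of the zero divisor of $\pi^*\sigma^n$ are exactly the exceptional divisors of $\pi$.

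We also use Bishop's compactness theorem (\cite{Bis}, see also \cite{Fuj78}): a sequence of effective analytic $m$-cycles of bounded volume, contained in a fixed compact set, has a subsequence which converges to an effective $m$-cycle, and the homology classes converge as well.

\subsection{Beauville--Bogomolov form and period map}\label{per}
The facts in this subsection come from \cite[Sections 3.3--3.5, in particular Theorem 3.17]{Men}. The lattice $H^2(X,\Z)$ carries the Beauville--Bogomolov form $q$, of signature $(3,b_2-3)$. It is positive on K\"ahler classes and on the plane $\langle\Rea\sigma,\Ima\sigma\rangle$, whose orthogonal complement is $H^{1,1}(X,\R)$. A positive multiple $Q_X$ of $q$ satisfies the \emph{Fujiki relation}
\begin{equation}\label{Fujiki}
\int_X\alpha^m=Q_X(\alpha)^n,\qquad\alpha\in H^2(X,\R).
\end{equation}

Deformations are taken with irreducible symplectic fibers. They are locally trivial, so that Ehresmann's argument, carried out in the charts, trivializes them differentiably over a small ball. A \emph{parallel transport operator} is an isomorphism $H^2(X,\Z)\to H^2(X',\Z)$ obtained by transport along a path in the base of a deformation. It preserves $q$ and both sides of \eqref{Fujiki}.

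Fix a lattice $\Lambda$, whose form we denote by a dot. A \emph{marking} is an isometry $\varphi:H^2(X,\Z)\to\Lambda$. Let $\dM$ be the space of isomorphism classes of marked irreducible symplectic orbifolds. It is a manifold, possibly non-Hausdorff, whose charts are the Kuranishi spaces. We view the period domain $\dD$ as the manifold of oriented positive definite planes in $\Lambda_\R$. The \emph{local Torelli theorem} says that
$$\cP:\dM\to\dD,\qquad(X,\varphi)\mapsto\varphi\langle\Rea\sigma,\Ima\sigma\rangle$$
is a local homeomorphism.

Two points $(X,\varphi)$ and $(X',\varphi')$ are in the same connected component if and only if $\varphi'^{-1}\varphi$ is a parallel transport operator. Indeed, transporting a marking gives a path in $\dM$. Conversely, a path is covered by finitely many Kuranishi families, which one glues successively along a common fiber.

Two points of $\dM$, possibly equal, are \emph{non-separated} if each neighborhood of one meets each neighborhood of the other. They then lie in the same component and have the same period.

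\subsection{Positive cone}
A plane $p\in\dD$ is \emph{very general} if $p^\perp\cap\Lambda=0$. Such planes are dense in $\dD$. A point of $\dM$ is very general if its period is.

\begin{thm}[{\cite[Corollary 5.6]{Men}}]\label{cone}
Let $(X,\varphi)$ be very general, and let $\alpha\in H^{1,1}(X,\R)$ satisfy $q(\alpha)>0$. Then $\alpha$ or $-\alpha$ is a K\"ahler class.
\end{thm}

In \cite{Men} this is derived from the projectivity criterion, before the global Torelli theorem and independently of it.

\subsection{Twistor space}
For a positive definite three-space $W\subset\Lambda_\R$, the \emph{twistor line} $T_W\subset\dD$ is the $2$-sphere of oriented planes in $W$. By a \emph{section} over a subset of $\dD$ we always mean a continuous section of $\cP$.

\begin{thm}[{\cite{Cam}, \cite[Theorem 5.4]{Men}}]\label{twistor}
Let $(X,\varphi)\in\dM$, let $\omega$ be a K\"ahler class on $X$, and put $W=\cP(X,\varphi)\oplus\R\varphi(\omega)$.
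\begin{itemize}
\item[(i)] The class $\omega$ contains a Ricci-flat K\"ahler form, that is, one whose $m$-th power is a constant multiple of $(\sigma\wedge\overline\sigma)^n$.
\item[(ii)] The twistor family of this metric gives a section over $T_W$ through $(X,\varphi)$. Its value $(Y,\psi)$ at any $p\in T_W$ has a K\"ahler class $\eta$ such that $\psi(\eta)$ spans $W\cap p^\perp$.
\end{itemize}
\end{thm}

Here $\eta$ is the class of the same metric, taken with the complex structure of $Y$.

\section{Bimeromorphic maps and non-separated points}\label{bimero}
We write $\pi$ and $\pi'$ for the projections to $X$ and $X'$ from $X\times X'$, or from any space mapping to it.

\subsection{Action on the second cohomology group}
\begin{lemma}\label{bim}
Let $h:X\dashrightarrow X'$ be a bimeromorphic map with graph $Z$. Then $h$ restricts to an isomorphism $U\to U'$ of smooth open sets whose complements are analytic of codimension at least $2$. The induced map $h^*:H^2(X',\R)\to H^2(X,\R)$ is a Hodge isometry for $Q_{X'}$ and $Q_X$, and
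\begin{equation}\label{graph}
\int_X\gamma\cdot h^*\beta=\int_Z\pi^*\gamma\cdot\pi'^*\beta
\qquad\text{for all }\beta\in H^2(X',\R),\ \gamma\in H^{2m-2}(X,\R).
\end{equation}
\end{lemma}

\begin{proof}
Let $\widetilde Z$ be a resolution of $Z$. By Hartogs' theorem, $\pi'^*\sigma'$ descends to a holomorphic form on $X_{reg}$. After scaling $\sigma$, we therefore have $\pi^*\sigma=\pi'^*\sigma'$. By terminality, $\pi$ and $\pi'$ have the same exceptional divisors, namely the zeros of $\pi^*\sigma^n$. Let $F\subset\widetilde Z$ be the union of these divisors with $\pi^{-1}(\Sing X)$ and $\pi'^{-1}(\Sing X')$. Both projections have connected fibers and are local isomorphisms outside $F$. Hence they identify $\widetilde Z\smallsetminus F$ with $U=X\smallsetminus\pi(F)$ and $U'=X'\smallsetminus\pi'(F)$. The sets $\pi(F)$ and $\pi'(F)$ have codimension at least $2$.

Put $\alpha=h^*\beta$. The class $E=\pi'^*\beta-\pi^*\alpha$ vanishes outside $F$, so it is a combination of exceptional divisors. For dimension reasons, $E$ pairs to zero with every class of degree $2m-2$ pulled back from $X$ or from $X'$. This gives \eqref{graph}.

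Let $\rho=\Rea\sigma$ and $\rho'=\Rea\sigma'$. Since $\pi^*\rho=\pi'^*\rho'$ and $\pi'^*\beta^2-\pi^*\alpha^2=E\cdot(\pi'^*\beta+\pi^*\alpha)$, the same vanishing gives
$$\int_X\alpha^j\rho^{m-j}=\int_{X'}\beta^j\rho'^{\,m-j}\qquad\text{for }j=0,1,2.$$
By \eqref{Fujiki}, the polynomials $Q_X(\rho+t\alpha)^n$ and $Q_{X'}(\rho'+t\beta)^n$ agree modulo $t^3$. Taking positive $n$-th roots near $t=0$, we find $Q_X(\alpha)=Q_{X'}(\beta)$. So $h^*$ is an isometry. It respects the Hodge structures because $h^*\sigma'=\sigma$.
\end{proof}

Being defined by restriction to open sets, $h^*$ is compatible with composition and sends the class of a divisor to the class of its strict transform.

\subsection{Limits of isomorphisms}
\begin{lemma}\label{limit}
Let $(X,\varphi)$ and $(X',\varphi')$ be non-separated. There exist a bimeromorphic map $h:X\dashrightarrow X'$, prime divisors $D_1,\dots,D_r$ on $X$ (with $r\geq0$), and linear forms $\ell_1,\dots,\ell_r$ on $H^2(X',\R)$, positive on all K\"ahler classes, such that
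\begin{equation}\label{decomp}
\varphi^{-1}\varphi'(\beta)=h^*\beta+\sum_{i=1}^r\ell_i(\beta)[D_i]
\qquad\text{for all }\beta\in H^2(X',\R).
\end{equation}
\end{lemma}

\begin{proof}
The map $u=\varphi^{-1}\varphi'$ is a Hodge isometry. Using $\cP$, regard the two Kuranishi families as families over the same ball $B$ with center $0$, and trivialize them differentiably. By assumption, there are points $t_k\to0$ and isomorphisms $g_k:X_{t_k}\to X'_{t_k}$ with $g_k^*=u$ on $H^2$. Let $\Gamma_k$ be their graphs.

Choose K\"ahler forms $\omega$ and $\omega'$, and consider the closed form $\Omega=\pi^*\omega+\pi'^*\omega'$ on $X\times X'\times B$. The form $\Omega^m$ is positive on the complex $m$-planes tangent to the central fiber. By compactness, it is uniformly positive on those tangent to nearby fibers. Since $\int_{\Gamma_k}\Omega^m=\int_X(\omega+u\omega')^m$ does not depend on $k$, the volumes of the $\Gamma_k$ are bounded. By Bishop's theorem, a subsequence converges to an effective $m$-cycle $\Gamma$ on $X\times X'$. Like the $\Gamma_k$, it has degree one over each factor, and
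\begin{equation}\label{class}
\int_\Gamma\pi^*\gamma\cdot\pi'^*\beta^j=\int_X\gamma\cdot u(\beta)^j
\qquad\text{for }\beta\in H^2(X',\C),\ \gamma\in H^{2m-2j}(X,\C).
\end{equation}
In particular, $\pi^*\sigma^n\wedge\pi'^*\overline{\sigma'}^{\,n}$ has non-zero integral over some component $Z$ of $\Gamma$, which must therefore dominate both factors. As the degrees are one, $Z$ has multiplicity one, it is the graph of a bimeromorphic map $h$, and no other component dominates $X$.

Let $C$ be another component, and take $j=1$ in \eqref{class}. If $\pi(C)$ has codimension at least $2$, then $\gamma$ restricts to zero on $\pi(C)$, and $C$ contributes nothing. If $D=\pi(C)$ is a divisor, then integration identifies $H^{2m-2}(D,\R)$ with $\R$. So the contribution of $C$ is its multiplicity times $\ell(\beta)\int_D\gamma$, where
$$\ell(\beta)=\frac{\int_C\pi^*\omega^{m-1}\cdot\pi'^*\beta}{\int_D\omega^{m-1}}.$$
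This is positive when $\beta$ is K\"ahler, because the general fiber of $C\to D$ is a curve embedded in $X'$ by $\pi'$. Now \eqref{decomp} follows from \eqref{graph} and Poincar\'e duality.
\end{proof}

\subsection{A criterion for isomorphism}
\begin{prop}\label{rigid}
Let $h:X\dashrightarrow X'$ be a bimeromorphic map. Let $\omega$ and $\omega'$ be K\"ahler classes with $\int_X\omega^m=\int_{X'}\omega'^m$. Assume that
$$\varepsilon\,\omega=h^*\omega'+[D],$$
where $\varepsilon=\pm1$ and $D\geq0$ is a divisor with real coefficients. Then $\varepsilon=1$, $D=0$ and $h$ is an isomorphism.
\end{prop}

\begin{proof}
Represent both classes by Ricci-flat forms, and take $U$ and $U'$ as in Lemma \ref{bim}. On $U$, the forms $\omega^m$ and $(h^*\omega')^m$ are constant multiples of $(\sigma\wedge\overline\sigma)^n$ with the same integral. So they are equal. At each point of $U$, the eigenvalues $\mu_1,\dots,\mu_m>0$ of $h^*\omega'$ with respect to $\omega$ thus have product $1$. Pair the hypothesis with $\omega^{m-1}$ and use \eqref{graph}. The inequality of arithmetic and geometric means gives
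$$\varepsilon\int_X\omega^m
=\int_U\frac{\mu_1+\dots+\mu_m}{m}\,\omega^m+\int_D\omega^{m-1}
\ \geq\ \int_X\omega^m+\int_D\omega^{m-1}.$$
This forces $\varepsilon=1$, $D=0$ and $\mu_1=\dots=\mu_m=1$. So $h:U\to U'$ is a Riemannian isometry.

In a chart, a path can be moved off a proper analytic subset with an arbitrarily small change of length. Hence $X$ and $X'$ are the metric completions of $U$ and $U'$, and $h$ extends to a homeomorphism $X\to X'$. As both spaces are normal, this map and its inverse are holomorphic.
\end{proof}

\begin{cor}\label{sep}
Let $(X,\varphi)$ and $(X',\varphi')$ be non-separated. Assume that $\varphi(\omega)=\pm\varphi'(\omega')$ for some K\"ahler classes $\omega$ and $\omega'$. Then $\varphi^{-1}\varphi'=h^*$ for an isomorphism $h:X\to X'$. In particular, non-separated very general points of $\dM$ are equal.
\end{cor}

\begin{proof}
The classes $\omega$ and $\omega'$ have the same volume, since $\varphi^{-1}\varphi'$ is a parallel transport operator and $m$ is even. Apply Proposition \ref{rigid} to \eqref{decomp} with $\beta=\omega'$. We find that $h$ is an isomorphism and that $\sum\ell_i(\omega')D_i=0$, whence $r=0$. For very general points, suitable classes $\omega$ and $\omega'$ exist by Theorem \ref{cone}.
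\end{proof}

\section{Hodge version of the global Torelli theorem}\label{Torelli}
\subsection{Sections over twistor lines}
\begin{lemma}\label{sections}
Let $W\subset\Lambda_\R$ be a positive three-space.
\begin{itemize}
\item[(i)] If $W^\perp\cap\Lambda=0$, then all but countably many points of $T_W$ are very general.
\item[(ii)] If $y\in\dM$ is very general and $\cP(y)\in T_W$, then there is a section over $T_W$ through $y$. Any two such sections agree at all very general points of $T_W$.
\item[(iii)] Every section over $T_W$ extends to a section over an open neighborhood of $T_W$ in $\dD$. The image of the extension is open in $\dM$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each non-zero $\lambda\in\Lambda$ is orthogonal to exactly two oriented planes in $W$.

(ii) By Theorem \ref{cone}, the line $W\cap\cP(y)^\perp$ contains a K\"ahler class of $y$, so Theorem \ref{twistor} provides a section. By (i), the very general points of the sphere $T_W$ form a connected set. The subset where two sections agree is open, because $\cP$ is a local homeomorphism. It is also closed: at a limit point the two values are non-separated, hence equal by Corollary \ref{sep}.

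(iii) This is the usual extension of a section $s$ from a compact set. Cover $T_W$ by finitely many open sets $N_i\subset\dD$, with sections $s_i$ defined near $\overline{N_i}$ which agree with $s$ on $T_W$. The set of points of $\overline{N_i}\cap\overline{N_j}$ where $s_i\neq s_j$ is closed and misses $T_W$. After removing these sets from $\bigcup N_i$, the $s_i$ glue. The image is open because $\cP$ is a local homeomorphism.
\end{proof}

\subsection{Retraction onto a twistor line}\label{retr}
\begin{prop}\label{inj}
Let $x$ and $x'$ be points of the same connected component of $\dM$, with $\cP(x)=\cP(x')$. If they are very general, they are equal. In all cases they are non-separated.
\end{prop}

\begin{proof}
The second assertion follows from the first, since the images in $\dD$ of two connected open neighborhoods of $x$ and $x'$ share a very general point. So assume that $x$ is very general. By Theorem \ref{twistor}, there is a section $s$ through $x$ over some twistor line $T_W$. Note that $W^\perp\cap\Lambda=0$.

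\subsubsection*{Step 1: The retraction}
For $t\in[0,1]$, define a self-adjoint endomorphism of $\Lambda_\R=W\oplus W^\perp$ by
$$r_t(w+v)=w+tv,\qquad w\in W,\ v\in W^\perp.$$
As $W^\perp$ is negative definite, $(r_ta)^2\geq a^2$ for every $a\in\Lambda_\R$. So $r_t$ maps each positive subspace isomorphically onto a positive subspace. It therefore acts on $\dD$, fixes $T_W$ pointwise, and maps any twistor line $T_{W'}$ onto $T_{r_tW'}$. Moreover $r_0W'=W$.

Call $p\in\dD$ \emph{admissible} if $r_tp$ is very general for all $t\in[0,1]$, and use the same word for the points of $\dM$ over $p$. We claim:
\begin{itemize}
\item[$(*)$] If $a\in\Lambda_\R$ satisfies $a^\perp\cap\Lambda=0$, then every positive plane $\langle a,c\rangle$ with $c$ outside a certain countable union of hyperplanes is admissible.
\end{itemize}
Indeed, a non-zero $\lambda\in\Lambda$ is orthogonal to $r_t\langle a,c\rangle$ exactly when $a\cdot r_t\lambda=c\cdot r_t\lambda=0$. The function $t\mapsto a\cdot r_t\lambda$ is affine and non-zero at $t=1$, so it vanishes for at most one $t$. For this $t$ we require $c\cdot r_t\lambda\neq0$. This excludes a hyperplane, since $\lambda\notin W^\perp$ implies $r_t\lambda\neq0$. This proves $(*)$. In particular, admissible points are dense in $\dD$ and in $\dM$.

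We say that an admissible point $y\in\dM$ \emph{retracts} if there is a continuous path $(y_t)_{t\in[0,1]}$ in $\dM$ with
$$y_1=y,\qquad\cP(y_t)=r_t\cP(y),\qquad y_0\in s(T_W).$$
For example, $x$ is admissible and retracts by the constant path.

\subsubsection*{Step 2: The property passes along twistor lines}
Let $y$ and $z$ be admissible points on one section over a twistor line $T_{W'}$. We show that if $y$ retracts, then so does $z$.

By Lemma \ref{sections} (ii), there are sections over $T_{r_tW'}$ through $y_t$, and they all have the same value $z_t$ at $r_t\cP(z)$. We have $z_1=z$. We also have $z_0\in s(T_W)$, because $s$ is a section over $T_{r_0W'}=T_W$ through $y_0$.

To check continuity at $t_0$, extend a section used at $t_0$ to a section $\widetilde s$ over an open set $N$, by Lemma \ref{sections} (iii). For $t$ near $t_0$ we have $T_{r_tW'}\subset N$ and $y_t\in\widetilde s(N)$. Hence $z_t=\widetilde s(r_t\cP(z))$, which is continuous in $t$.

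\subsubsection*{Step 3: The property is locally constant}
We show that every $e\in\dM$ has an open neighborhood in which either all admissible points retract, or none does.

Choose a section through $e$ over a twistor line $T_{W'}$, and extend it to a section $\widetilde s$ over an open set $N$. Choose a basis $(a_0,b_0,c_0)$ of $W'$ with $\cP(e)=\langle a_0,b_0\rangle$ as oriented planes. There are open neighborhoods $A$, $B$, $C$ of these three vectors such that each triple in $A\times B\times C$ spans a positive three-space whose twistor line lies in $N$. The points $\widetilde s\langle a,b\rangle$ with $(a,b)\in A\times B$ form an open neighborhood of $e$.

Let $\widetilde s\langle a,b\rangle$ and $\widetilde s\langle a',b'\rangle$ be two admissible points in it. In a very general plane, only countably many lines are orthogonal to a non-zero lattice vector. So, after moving $a$ and $b'$ slightly within their planes, we may assume that $a^\perp\cap\Lambda=b'^\perp\cap\Lambda=0$. By $(*)$, there is $c\in C$ such that all four planes
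$$\langle a,b\rangle,\qquad\langle a,c\rangle,\qquad\langle b',c\rangle,\qquad\langle a',b'\rangle$$
are admissible. Consecutive planes lie in $\langle a,b,c\rangle$, $\langle a,b',c\rangle$ and $\langle a',b',c\rangle$ respectively. Apply Step 2 to the restrictions of $\widetilde s$ to these three twistor lines. It shows that one of our two points retracts if and only if the other does.

\subsubsection*{Step 4: Conclusion}
Since admissible points are dense, the two alternatives of Step 3 divide $\dM$ into two disjoint open sets. As $x$ retracts, every admissible point of its component retracts. This applies to $x'$. The path $x'_t$ stays in the discrete fiber $\cP^{-1}(\cP(x))$, so it is constant. Therefore $x'\in s(T_W)$, and $x'=s(\cP(x))=x$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}
\subsubsection*{From a Hodge isometry to a map}
Let $f:H^2(X,\Z)\to H^2(X',\Z)$ be a parallel transport Hodge isometry. Choose a marking $\varphi'$ of $X'$ and put $\varphi=\varphi'f$. The points $(X,\varphi)$ and $(X',\varphi')$ lie in the same component and have the same period. By Proposition \ref{inj} they are non-separated, so $X$ and $X'$ are bimeromorphic by Lemma \ref{limit}. This is one implication of (i).

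If moreover $f$ sends a K\"ahler class to a K\"ahler class, then Corollary \ref{sep} gives an isomorphism $h:X\to X'$ with $h^*=f^{-1}$, that is, $h_*=f$. Conversely, an isomorphism preserves K\"ahler classes. This proves (ii).

\subsubsection*{From a bimeromorphic map to a Hodge isometry}
Let $g:X\dashrightarrow X'$ be bimeromorphic. Choose a marking $\varphi$ of $X$, with period $p$. By Lemma \ref{bim}, $g^*$ maps the K\"ahler cone of $X'$ onto an open subset of $H^{1,1}(X,\R)$ on which $q>0$. Hence there is a K\"ahler class $\omega'$ such that $\alpha=g^*\omega'$ is orthogonal to no non-zero integral $(1,1)$-class. Then $W=p\oplus\R\varphi(\alpha)$ is a positive three-space with $W^\perp\cap\Lambda=0$.

By Lemma \ref{sections} (i) and the local Torelli theorem, the component of $(X,\varphi)$ contains a very general point with period in $T_W$. By Theorems \ref{cone} and \ref{twistor}, this point lies on a twistor family over $T_W$. Let $(Y,\psi)$ be the fiber over $p$. It has a K\"ahler class $\eta$ with $\psi(\eta)=\varepsilon\varphi(\alpha)$, where $\varepsilon=\pm1$. Since $\psi^{-1}\varphi$ is a parallel transport operator, Lemma \ref{bim} and \eqref{Fujiki} give
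$$\int_Y\eta^m=\int_X\alpha^m=\int_{X'}\omega'^m.$$

By Proposition \ref{inj}, the points $(X,\varphi)$ and $(Y,\psi)$ are non-separated. Lemma \ref{limit} provides a bimeromorphic map $h:X\dashrightarrow Y$ and a real divisor $D\geq0$ with $\varepsilon\alpha=h^*\eta+[D]$. Put $k=h\circ g^{-1}:X'\dashrightarrow Y$, and let $D'\geq0$ be the strict transform of $D$ on $X'$. Applying $(g^{-1})^*$, we obtain
$$\varepsilon\,\omega'=k^*\eta+[D'].$$
By Proposition \ref{rigid}, $k$ is an isomorphism. Consequently
$$k^*\circ\psi^{-1}\circ\varphi:H^2(X,\Z)\to H^2(X',\Z)$$
is a parallel transport operator and a Hodge isometry. This completes the proof of (i).\qed

\end{document}
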